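\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short Proofs for Decomposing Multiparameter Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
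\maketitle

\begin{abstract}
Dey, Jendrysiak and Kerber proved that a minimal presentation of size $n$ over $\F_q$, with at most $k$ relations in any one degree, can be decomposed into indecomposables in time $\Oc(n^{2\omega+1}+n^{\omega+2}q^{k^2/4+\Oc(k)})$. We give a short, self-contained proof, which also lowers the second term to $n^{\omega+1}q^{k-1}k^4\log n$. It rests on one observation: if the module is decomposable, then some non-zero idempotent kills a vector in any prescribed relation degree.

We also prove directly their $\Oc(n^3)$ bound for recognising and decomposing interval-decomposable modules, over any field and for any fixed number of parameters.
\end{abstract}

\section{Introduction}

A finitely presented multiparameter persistence module \cite{CZ} is a direct sum of indecomposables in an essentially unique way. With two or more parameters there is no manageable list of possible summands, so they must be computed from the module at hand, which is usually given by a presentation matrix.

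Dey and Xin \cite{DX} solved this problem for matrices whose degrees are distinct. Dey, Jendrysiak and Kerber \cite{DJK} removed that assumption. Their main theorem \cite[Section 5.2]{DJK} states that a minimal presentation over $\F_q$, with $n$ generators and relations and at most $k$ relations of the same degree, can be decomposed in time
\begin{equation}\label{eq:djk}
 \Oc\big(n^{2\omega+1}+n^{\omega+2}q^{k^2/4+\Oc(k)}\big),
\end{equation}
where $\omega$ is the exponent of matrix multiplication. Their algorithm carries a partial decomposition through the columns of the matrix. Its correctness requires that a full decomposition can be reached without disturbing the finished part. They show this using relative projective covers, lifts of decompositions to resolutions, and a computation with block matrices.

\subsection*{Contributions}

We prove this theorem with the smaller bound
\[
 \Oc\big(n^{2\omega+1}+n^{\omega+1}q^{k-1}k^4\log n\big)
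\]
(Theorem~\ref{thm:main}). The proof takes up Section~\ref{sec:general} and involves no partial decompositions.

To split a presentation, it suffices to find an endomorphism that is neither invertible nor nilpotent. Fix any one degree that contains relations. The endomorphisms act on the at most $k$ relations in that degree, and those which kill a given non-zero vector form a left ideal without invertible elements. If the module is decomposable, one of these ideals contains a non-zero idempotent. By a lemma of Wedderburn, \emph{every} basis of that ideal then contains an element that is not nilpotent. So we only need to try all vectors, where \cite{DJK} tries subspaces.

The second result of \cite{DJK} is an $\Oc(n^3)$ algorithm for interval-decomposable modules, derived there from a refined algorithm and a theory of parameter restriction. We prove it directly as Theorem~\ref{thm:interval}, using presentations by graphs. The two proofs are independent of each other, and neither uses a result from \cite{DJK}.

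\subsection*{Related work}

\paragraph{Classical Techniques.}
Splitting a module along an endomorphism by Fitting's lemma is standard; see for instance \cite{LS}. Over a fixed finite field, primitive idempotents can be found in deterministic polynomial time by computing the structure of a finite algebra \cite{Ronyai,CIK}. We do not use these algorithms. Lemma~\ref{lem:wedderburn} is due to Wedderburn \cite{Wedderburn}, and we include its proof. Searching for non-nilpotent elements in order to split modules also occurs in the work of Brooksbank and Luks \cite{BL}, and running through all vectors of a small space is familiar from the MeatAxe \cite{Parker}.

\paragraph{Previous Results for Presentations.}
The linear equation $QM=MP$, which defines our endomorphisms, underlies both \cite{DX} and \cite{DJK}. The closest recent work is by Dey and Lavrenko \cite{DL}. They also form the algebra of solutions and pass to its diagonal blocks. They then compute primitive idempotents by \cite{CIK}, use them to make the generator degrees distinct, and apply the algorithm of \cite{DJK} to the anti-transposed matrix. Over a fixed finite field their running time is polynomial even for large $k$, which ours is not. Their proof depends on both \cite{CIK} and \cite{DJK}, and ours needs neither.

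\paragraph{Previous Results for Intervals.}
Other tests for interval-decomposability were given by Dey, Kim and M\'emoli \cite{DKM}, and by Kerber and Russold \cite{KR}, who need $\Oc(n^4)$ time for distinctly graded presentations with two parameters. Section~\ref{sec:interval} keeps three ideas from \cite{DX,DJK}: clearing a new column block by block, presenting intervals by columns with at most two entries, and ordering by the homomorphisms that are non-zero in the current degree. Lemma~\ref{lem:cost} adapts the description of homomorphisms between intervals in \cite{DX18}. Recording an isomorphism by its values on the generators follows the persistent cohomology algorithm \cite{dSMV}.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation.
\item Section~\ref{sec:general} contains the whole proof of the main theorem.
\item Section~\ref{sec:interval} treats interval-decomposable modules.
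\end{itemize}

\section{Modules and Presentations}\label{sec:prelim}

\paragraph{Notation.}
Let $\K$ be a field and $A=\K[x_1,\dots,x_d]$, graded by $\Z^d$ with the product order. A \emph{module} is a finitely generated graded $A$-module, and homomorphisms preserve degrees. For an \emph{interval} $J\subset\Z^d$, that is, a connected convex subset, the \emph{interval module} $\K_J$ is $\K$ on $J$ and zero elsewhere, with identity maps within $J$.

\paragraph{Presentations.}
For lists of degrees $G$ and $R$, let $\K^{G\times R}$ be the space of \emph{graded matrices}: those with $M_{ij}=0$ unless $G(i)\le R(j)$. These are the homomorphisms $A^R\to A^G$ of free modules. Such a matrix \emph{presents} its cokernel. Its rows are the \emph{generators}, its columns are the \emph{relations}, and its \emph{size} is $n=|G|+|R|$. It is \emph{minimal} if no presentation of the same module has fewer generators or fewer relations.

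If the degrees are sorted along a linear extension, every $Q\in\K^{G\times G}$ is block triangular, with one diagonal block $Q_\alpha$ for each degree $\alpha$. Hence $Q\mapsto Q_\alpha$ is an algebra homomorphism, and $Q$ is invertible exactly when all $Q_\alpha$ are. In that case $Q^{-1}$ is a polynomial in $Q$, so it is graded.

\paragraph{Decompositions.}
To \emph{split} $M$ means to find invertible $S\in\K^{G\times G}$ and $T\in\K^{R\times R}$ such that, up to reordering, $S^{-1}MT=M_1\oplus M_2$, where each of the two blocks has at least one row or column. If $M$ is minimal, then both blocks are minimal and present non-zero modules. Otherwise we could shrink or delete one of them. To \emph{decompose} $M$ means to bring it, in the same way, into a direct sum of blocks that present indecomposable modules.

\paragraph{Running times.}
All algorithms are deterministic and $d$ is fixed. Field operations and comparisons of degrees have unit cost. We fix $2<\omega\le3$ such that $N\times N$ matrices can be multiplied in time $\Oc(N^\omega)$. Echelon forms and kernels of such matrices can then be computed in the same time \cite{IMH}.

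\section{Decomposing Arbitrary Presentations}\label{sec:general}

\subsection{Endomorphisms of a Presentation}

Let $M\in\K^{G\times R}$ be a minimal presentation of $X$ of size $n$. Consider the algebra of $n\times n$ matrices
\[
 E=\big\{\diag(Q,P)\ :\ Q\in\K^{G\times G},\ P\in\K^{R\times R},\ QM=MP\big\}.
\]

\begin{lemma}[Fitting]\label{lem:fitting}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Given $f\in E$ that is neither invertible nor nilpotent, we can find an idempotent $e\neq0,1$ in $E$ and split $M$, in time $\Oc(n^3\log n)$.
\item If $X$ is decomposable, then $E$ contains an idempotent $e\neq0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be the projection onto $\im f^n$ along $\ker f^n$. Write the characteristic polynomial of $f$ as $z^a\chi(z)$ with $\chi(0)\neq0$. Then $e$ is the value at $f$ of any polynomial congruent to $0$ modulo $z^a$ and to $1$ modulo $\chi$. So $e=\diag(Q,P)$ lies in $E$, and $e\ne0,1$ by the assumption on $f$.

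For each generator degree $\beta$, the columns of $Q_\beta$ and $1-Q_\beta$ together span the whole space. Choose a basis among them, and take the corresponding full columns of $Q$ and $1-Q$ as the columns of degree $\beta$ of a matrix $S$. This matrix is graded and has invertible diagonal blocks, so it is invertible. Its columns are eigenvectors of $Q$, so $\Delta=S^{-1}QS$ is diagonal with entries $0$ and $1$. In the same way we obtain $T$ and $\Delta'=T^{-1}PT$.

The matrix $M'=S^{-1}MT$ satisfies $\Delta M'=M'\Delta'$. Thus $M'_{ij}=0$ unless $\Delta_{ii}=\Delta'_{jj}$. Both eigenvalues occur in $\diag(\Delta,\Delta')$, so this splits $M$. The computation needs only repeated squaring and Gaussian elimination.

(b) Passing to cokernels is an algebra homomorphism $E\to\End(X)$. It is onto because $A^G$ and $A^R$ are free. A preimage of the projection onto a proper non-zero summand is neither invertible nor nilpotent. Apply (a).
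\end{proof}

\begin{lemma}[Wedderburn]\label{lem:wedderburn}
Let $L\subset\K^{n\times n}$ be a subspace that is closed under multiplication and spanned by nilpotent matrices. Then $L$ contains no non-zero idempotent.
\end{lemma}

\begin{proof}
By extending scalars we may assume that $\K$ is algebraically closed. Take a composition series of $\K^n$ as a module over $\K1+L$. A non-zero idempotent in $L$ is not nilpotent, so it acts non-trivially on some simple factor $V$. Burnside's theorem says that, over an algebraically closed field, an algebra acting irreducibly on $V$ maps onto $\End_\K(V)$. The image of $L$ is then a non-zero ideal of the simple algebra $\End_\K(V)$, hence all of it. But this image is spanned by nilpotent maps, so all its elements have trace zero, a contradiction.
\end{proof}

\subsection{Searching One Degree}

Fix a degree $\alpha$ in which $M$ has $l\ge1$ relations. For $f=\diag(Q,P)\in E$ write $f_\alpha=P_\alpha\in\K^{l\times l}$. For $0\neq v\in\K^l$ put
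\[
 L_v=\{f\in E: f_\alpha v=0\}.
\]
This is a left ideal of $E$, and none of its elements is invertible.

\begin{proposition}\label{prop:key}
If $X$ is decomposable, then for some $v\neq0$ every spanning set of $L_v$ contains an element that is not nilpotent.
\end{proposition}

\begin{proof}
Take an idempotent $e\neq0,1$ from Lemma~\ref{lem:fitting}(b). Since $e_\alpha(1-e)_\alpha=0$, one of these two matrices kills some $v\neq0$. So $L_v$ contains one of the non-zero idempotents $e$ and $1-e$. Apply Lemma~\ref{lem:wedderburn}.
\end{proof}

\begin{example}
A basis of $E$ itself would not suffice. Let $M$ be the $2\times2$ identity matrix, with both rows in degree $0$ and both columns in a degree $\alpha>0$. Then $E\simeq\K^{2\times2}$ has the basis
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
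$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$,
whose members are all invertible or nilpotent. For $v=(1,0)^{\mathsf T}$, however, every basis of $L_v$ contains a matrix $\left(\begin{smallmatrix}0&a\\0&b\end{smallmatrix}\right)$ with $b\neq0$, and this splits $M$.
\end{example}

All the $L_v$ contain the kernel of $f\mapsto f_\alpha$, which has codimension at most $l^2$. The algorithm examines this common part only once.

\begin{algorithm}[Decomposition]\label{alg:main}\ \\
\texttt{Input:} A minimal presentation $M$ over $\F_q$.
\begin{enumerate}
\item If $M$ has no columns, return its rows as blocks. Otherwise fix any relation degree $\alpha$.
\item Compute a basis $f_1,\dots,f_s$ of $E$ such that $(f_1)_\alpha,\dots,(f_t)_\alpha$ are linearly independent and $(f_i)_\alpha=0$ for $i>t$.
\item Take as \emph{candidates} $f_{t+1},\dots,f_s$ and, for each line $\F_qv\subset\F_q^l$, a basis of $L_v\cap\spn(f_1,\dots,f_t)$.
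\item If all candidates are nilpotent, return $M$. Otherwise use one that is not nilpotent to split $M$ by Lemma~\ref{lem:fitting}(a), and recurse on both blocks.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $M$ be a minimal presentation over $\F_q$ of size $n$, with at most $k\geq1$ relations of the same degree. Algorithm~\ref{alg:main} decomposes $M$ in time
\[
 \Oc\big(n^{2\omega+1}+n^{\omega+1}q^{k-1}k^4\log n\big).
\]
In particular, the bound \eqref{eq:djk} holds.
\end{theorem}

\begin{proof}
The blocks returned in Step 1 are free of rank one, hence indecomposable. No candidate is invertible, so Lemma~\ref{lem:fitting}(a) applies in Step 4. The candidates include a spanning set of each $L_v$. By Proposition~\ref{prop:key}, a matrix returned in Step 4 therefore presents an indecomposable module.

The blocks of a split are again minimal and have at most $k$ relations of the same degree. There are fewer than $2n$ calls, so it remains to bound the cost of one.

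The equation $QM=MP$ is a linear system with at most $n^2$ unknowns and $n^2$ equations. Hence Step 2 takes time $\Oc(n^{2\omega})$, and $s\le n^2$ and $t\le k^2$. There are fewer than $2q^{k-1}$ lines. Each contributes at most $k^2$ candidates, which are found by solving an $l\times t$ system and written down in time $\Oc(k^4n^2)$. Repeated squaring tests a candidate for nilpotency in time $\Oc(n^\omega\log n)$. Including the split and the update of the change-of-basis matrices, one call costs
\[
 \Oc\big(n^{2\omega}+(n^2+q^{k-1}k^4)\,n^\omega\log n\big).
\]
Since $\omega>2$, we have $n^{\omega+2}\log n=\Oc(n^{2\omega})$, which gives the stated bound. Finally, $q^{k-1}k^4\le q^{5k}$ and $\log n\le n$ give \eqref{eq:djk}.
\end{proof}

\begin{remark}
For $k=1$ there is only one line to try. The algorithm then works over any field and recovers the $\Oc(n^{2\omega+1})$ bound of \cite{DX}.
\end{remark}

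\section{Interval-Decomposable Modules in Cubic Time}\label{sec:interval}

The system $QM=MP$ is too large for a cubic bound, so we now add the relations one at a time. In this section $\K$ is any field and $M$ is a minimal presentation of $X$ of size $n$.

We use three standard facts. A relation of a minimal presentation involves only generators of strictly smaller degree. Any two minimal free covers of $X$ are isomorphic over $X$ (see \cite[Section 20.1]{Eisenbud} for both). Any two decompositions of a module into indecomposables have the same summands up to isomorphism and order (Krull--Schmidt, \cite{Azumaya}).

\subsection{Modules Presented by Graphs}

\begin{definition}
A \emph{graph} consists of vertices, edges and loops with degrees in $\Z^d$, where an edge or loop has at least the degree of its ends. Its \emph{module} $Y$ is generated by the vertices, with a relation $v-w$ for each edge $vw$ and a relation $v$ for each loop at $v$. Its connected components are its \emph{blocks}, and $Y=\bigoplus_bY_b$ is the corresponding direct sum.
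\end{definition}

The space $Y_\beta$ has a basis formed by the loop-free components of the subgraph of degree $\le\beta$. In this space, each vertex of degree $\le\beta$ is a basis vector or zero.

\begin{example}
For $d=3$, the interval module $(x_1,x_2,x_3)\subset A$ is presented by a triangle. Without its last edge, the graph presents an indecomposable module of dimension two in the degree of that edge. So the intermediate blocks need not be interval modules, which is why we work with graphs.
\end{example}

\paragraph{The state of the algorithm.}
We visit the relation degrees $\alpha$ of $M$ in lexicographic order. Let $D$ be the lower set of all degrees that are lexicographically smaller than $\alpha$. Let $Y$ be presented by the generators and relations with degree in $D$, together with those linear combinations of the columns of degree $\alpha$ that have been \emph{inserted} so far. Let $U\subset Y_\alpha$ be the span of all columns of degree $\alpha$.

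We maintain a graph $\Gamma$ and an isomorphism $\Phi$ from $Y$ to its module, by which we identify the two. The graph has one vertex for each generator of $Y$, in the same degree. The basis vectors of $Y_\alpha$ are called \emph{ports}.

Whenever $\Gamma$ or $\alpha$ changes, we check that every block has dimension at most $1$ in the degree of each vertex of $\Gamma$, and at most $d$ in degree $\alpha$. If not, we reject. Thus $\Phi$ can be stored as a table that holds, for each generator and each block, one scalar multiple of a vertex.

\begin{lemma}\label{lem:cost}
In time $\Oc(n^2)$ we can perform this check, express a given combination of the columns of degree $\alpha$ in terms of ports, and find bases of $\Hom(Y_b,Y_c)$ for all blocks $b,c$. For fixed $c$, these bases have at most $n$ elements in total. Every homomorphism $Y_b\to Y_c$ sends each port to a multiple of a port.
\end{lemma}

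\begin{proof}
One graph search for each degree occurring in $M$ finds the bases of $Y$ in these degrees. Together with the table for $\Phi$, this settles the first two tasks.

For a vertex $v$ of $b$, the space $(Y_c)_{\deg v}$ is zero or spanned by a vertex $v_c$. A homomorphism is therefore given by $v\mapsto h_vv_c$ for scalars $h_v$, where $h_v=0$ in the first case. This proves the last claim. Vertices are basis vectors or zero in every degree, so each edge or loop of $b$ imposes only conditions of the form $h_v=h_w$ or $h_v=0$. The solutions have a basis of indicator functions of disjoint sets of vertices. A graph search finds it in time linear in the size of $b$.
\end{proof}

Write $p'\preceq p$ if some homomorphism between blocks sends the port $p$ to the port $p'$. This is a preorder, and we call its equivalence classes \emph{types}. By the lemma it can be computed in time $\Oc(n^2)$, and the span of any lower set of ports is invariant under $\End(Y)$.

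Let $\varepsilon_1,\dots,\varepsilon_d$ be the unit vectors of $\Z^d$. Let $\Lambda_i$ be the set of ports in the image of $Y_{\alpha-\varepsilon_i}\to Y_\alpha$, and put $\Lambda_0=\emptyset$. The set $\Lambda_i$ spans this image, so it is a lower set. Every port lies in some $\Lambda_i$, because no vertex has degree $\alpha$.

\subsection{The Algorithm}

\begin{algorithm}[Insertion]\label{alg:insert}\ \\
\texttt{Input:} A non-zero $u\in U$, with components $u_b\in(Y_b)_\alpha$.
\begin{enumerate}
\item For each block $c$ in turn: if $u_c=\sum_{b\neq c}h_b(u_b)$ for some $h_b\in\Hom(Y_b,Y_c)$, compose $\Phi$ with the automorphism $1-\sum_{b\ne c} h_b$. This \emph{clears} $u_c$ and changes no other component.
\item If rescaling the blocks turns $u$ into a port or a difference of two ports, do so, and add the corresponding loop or edge of degree $\alpha$ to $\Gamma$. Otherwise reject.
\end{enumerate}
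\end{algorithm}

It remains to choose which vectors to insert, and in which order.

\begin{algorithm}[Round $(i,j)$]\label{alg:round}\leavevmode
\begin{enumerate}
\item Number the types $1,2,\dots$ along a linear extension of $\preceq$. For $y\in Y_\alpha$, let $\ell_i(y)$ be the largest type of a port outside $\Lambda_i$ that occurs in $y$, or $0$ if there is none. Define $\ell_j$ likewise.
\item Compute a basis of $U'=U\cap\spn(\Lambda_i\cup\Lambda_j)$ that is \emph{adapted}: each of the subspaces $\{\ell_i\le s\}$ and $\{\ell_j\le t\}$ of $U'$ is spanned by basis vectors.
\item Insert these vectors in lexicographic order of their \emph{values} $(\ell_i,\ell_j)$.
\end{enumerate}
\end{algorithm}

An adapted basis comes from two column reductions, with the rows sorted by type. First make the pivots on the rows outside $\Lambda_i$ distinct, and sort the columns by them, putting those without a pivot first. Then make the pivots on the rows outside $\Lambda_j$ distinct by left-to-right additions, which preserve the first pivots. We record each basis vector as a combination of the columns of $M$.

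\begin{algorithm}[Interval decomposition]\label{alg:interval}\leavevmode
\begin{enumerate}
\item For each relation degree $\alpha$: add the new generators with degree in $D$ as isolated vertices. Run the rounds $(i,j)$ with $0\le j<i\le d$, those with $j=0$ first. Reject if $U\neq0$ afterwards.
\item Add the remaining generators. Return $\Gamma$ and $\Phi$ if any two vertices $v,w$ of the same block are equal in $Y_{\deg v\vee\deg w}$. Otherwise reject.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:interval}
Algorithm~\ref{alg:interval} runs in time $\Oc(n^3)$. It rejects if $X$ is not interval-decomposable. Otherwise it returns an isomorphism from $X$ to a direct sum of interval modules.
\end{theorem}

\begin{proof}
In an insertion, the test for one block $c$ is a linear system with at most $d$ equations and $n$ unknowns. If it is solvable, it has a solution that uses at most $d$ basis homomorphisms. Each of them changes one entry per generator in the table for $\Phi$. So a block costs $\Oc(n)$ and an insertion costs $\Oc(n^2)$. There are at most $n$ insertions.

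Apart from its insertions, a round in a degree with $l$ relations costs $\Oc(ln^2+l^2n)$, and each degree has $\Oc(1)$ rounds. The final test needs one graph search for each pair of vertices. The total is $\Oc(n^3)$.

On every input, $\Phi$ remains an isomorphism. If the final test succeeds, then in each degree $\beta$ all vertices of a block that have degree $\le\beta$ are equal. The block then presents $\K$ with identity maps on a convex set, so $X$ is interval-decomposable.

Conversely, let $X$ be interval-decomposable. Proposition~\ref{prop:complete} below shows that Step 1 does not reject and leaves all blocks indecomposable. By Krull--Schmidt, the final blocks present interval modules. Each vertex is non-zero in its own degree, since the edges and loops at it have larger degree. It is therefore the basis vector of its block in every larger degree of the interval. Hence the final test succeeds.
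\end{proof}

\subsection{Proof of Correctness}

Fix a decomposition $X=\bigoplus_J\K_J$, in which intervals may repeat. Since minimal covers are unique, $A^G$ has a homogeneous basis of \emph{true vertices}: one for each minimal element of each $J$, mapping to $1\in\K_J$. In degree $\beta$, the kernel of $A^G\to X$ is spanned by the following elements, where $v,w$ are true vertices of the same $J$ and have degree $\le\beta$:
\[
 \text{\emph{true edges} } v-w \ \text{ if }\beta\in J,\qquad \text{\emph{true loops} } v \ \text{ if }\beta\notin J.
\]
A \emph{true graph} consists of all true vertices, edges and loops with degree in $D$, and some true edges and loops of degree $\alpha$. Each of its blocks belongs to one $J$.

Before the first insertion at $\alpha$, the module $Y$ equals the module of the true graph with nothing in degree $\alpha$. Indeed, both are the submodule of $A^G$ generated in degrees in $D$, modulo the submodule of $\im M$ generated in those degrees. The space $U$ is spanned by the true edges and loops of degree $\alpha$.

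\begin{lemma}\label{lem:true}
Let $Y^*$ be the module of a true graph, and let $b$ be one of its blocks.
\begin{enumerate}[label=(\alph*)]
\item In each degree in $D$, the blocks of one $J$ have total dimension at most $1$. In particular, each $J$ has at most one port in each $\Lambda_i$.
\item If $b'\neq b$ belongs to the same $J$, then $\Hom(Y^*_b,Y^*_{b'})=0$.
\item $\End(Y^*_b)=\K$, and every isomorphism from $Y^*_b$ to the module of a graph is a scalar multiple of one that sends vertices to vertices, and hence ports to ports.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D$, the blocks of $J$ together present $\K_J$. This gives (a). Each vertex of $b$ is non-zero in its own degree, so $Y^*_{b'}$ vanishes there. This gives (b).

For (c), let $h$ be an endomorphism or an isomorphism as stated. Its target has dimension one in the degree of each vertex $v$ of $b$. So $h(v)=\lambda_vv'$ for a vertex $v'$, where $v'=v$ if $h$ is an endomorphism. The ends $v,w$ of a true edge are equal and non-zero in the degree of that edge. There $v'$ and $w'$ are non-zero too, so they are basis vectors, and $\lambda_vv'=\lambda_ww'$ forces $\lambda_v=\lambda_w$. Since $b$ is connected, all $\lambda_v$ agree.
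\end{proof}

Call the state \emph{good} if the blocks of $\Gamma$ present indecomposable modules and $Y$ is isomorphic to the module of a true graph. By Krull--Schmidt, the blocks of the two graphs are then isomorphic in pairs. So a good state passes the dimension check, by (a).

\begin{lemma}\label{lem:insert}
Suppose the state is good, and some isomorphism $g\colon Y^*\to Y$ from the module of a true graph sends a non-zero true edge or loop $u^*\in Y^*_\alpha$ to $u$. Then the insertion of $u$ succeeds, and the new state is good.
\end{lemma}

\begin{proof}
Step 1 only changes $g$ by an automorphism. Afterwards no non-zero component of $u$ can be cleared, since clearing one component never makes another one clearable.

The vector $u^*$ is a port or a difference of two ports. Let $B$ be the set of the one or two true blocks in which it is non-zero. For $b\in B$, we have $1=\sum_c(g^{-1})_{b,c}\,g_{c,b}$ in $\End(Y_b^*)=\K$, so some term is non-zero. For that block $c=c(b)$, the map $g_{c,b}$ is a split injection into an indecomposable module, hence an isomorphism.

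By Lemma~\ref{lem:true}(b), the other block of $B$, if there is one, has no non-zero map to $Y_{c(b)}$. So the blocks $c(b)$ are distinct, and $u_{c(b)}=g_{c(b),b}(u_b^*)$. For every other block $c$,
\[
 u_c=\sum_{b\in B}g_{c,b}\,g_{c(b),b}^{-1}\big(u_{c(b)}\big).
\]
This component can be cleared, so it is zero. By Lemma~\ref{lem:true}(c), rescaling the blocks $c(b)$ turns $u$ into a port or a difference of two ports. The new block presents $\big(\bigoplus_{b\in B}Y_b^*\big)/Au^*$. This is the module of a block of the true graph with $u^*$ added, so it is indecomposable by (c).
\end{proof}

\begin{proposition}\label{prop:complete}
If $X$ is interval-decomposable, then Step 1 of Algorithm~\ref{alg:interval} does not reject, and the state is always good.
\end{proposition}

\begin{proof}
Adding isolated vertices keeps the blocks indecomposable. Assume inductively that, at the start of round $(i,j)$, the state is good and $Y$ \emph{equals} the module of a true graph. We show that the same holds at its end.

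\emph{The true basis.} The space $U$ is the direct sum of one part for each $J$. This part is spanned by the true ports of $J$ if $\alpha\notin J$, and by their differences if $\alpha\in J$. By Lemma~\ref{lem:true}(a), $U'$ therefore has the following basis, with at most one vector for each $J$.
\begin{itemize}
\item For $j=0$, it consists of the ports $p\in\Lambda_i$ of the intervals with $\alpha\notin J$. After these rounds, such intervals have no ports left.
\item For $j>0$, it consists of the differences $p-p'$, where $p\in\Lambda_i\setminus\Lambda_j$ and $p'\in\Lambda_j\setminus\Lambda_i$ are ports of the same $J$.
\end{itemize}
Any two distinct ports of one $J$ lie in sets $\Lambda_i,\Lambda_j$ with $i\neq j$. So $U=0$ after the last round, provided all insertions succeed.

\emph{Comparing the two bases.} By Krull--Schmidt and Lemma~\ref{lem:true}(c), there is an isomorphism from the module of the true graph to that of $\Gamma$ which matches blocks with blocks and ports with ports. Use it to number the true types. It differs from $\Phi$ by an automorphism, and automorphisms preserve the spans of lower sets of ports. Hence $\ell_i$ and $\ell_j$ can equally be read off from the true ports.

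The true basis is adapted, since its vectors have disjoint supports. In any adapted basis, the vectors whose value is lexicographically at most $(s,t)$ span
\[
 \{\ell_i<s\}+\big(\{\ell_i\le s\}\cap\{\ell_j\le t\}\big),
\]
where the first summand is read as zero for $s=0$. Consider the computed vectors $u_1,\dots,u_r$ of one value. When their turn comes, $Y$ has been divided by exactly the true vectors of smaller value, so it equals the module of a true graph. In it, $u_1,\dots,u_r$ form a basis of the span of the true vectors $u_1^*,\dots,u_r^*$ of the same value.

\emph{Vectors of equal value.} The $u_m^*$ belong to distinct summands $J$, whose true blocks have not changed in this round. Write $u_m^*=p_m-p_m'$, omitting $p_m'$ if $j=0$. Let $Z_m$ be the sum of the one or two true blocks that contain these ports. All $p_m$ have the same type, and so do all $p_m'$.

Homomorphisms that send two ports of the same type to each other are mutually inverse, because the endomorphisms of a block are scalars. By Lemma~\ref{lem:true}(c), they are the unique isomorphisms between these blocks that send vertices to vertices. By (b), the ports $p_m,p_m'$ share a block for all $m$ or for none. In either case we obtain isomorphisms $Z_1\to Z_m$ with $u_1^*\mapsto u_m^*$.

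Consequently $\mathrm{GL}_r(\K)$ acts on the summand $\bigoplus_mZ_m\simeq Z_1^r$ of $Y$, and some automorphism of $Y$ sends $u_m^*$ to $u_m$ for all $m$. It induces isomorphisms
\[
 Y/(Au_1^*+\dots+Au_{m-1}^*)\ \simeq\ Y/(Au_1+\dots+Au_{m-1}),\qquad u_m^*\mapsto u_m .
\]
So Lemma~\ref{lem:insert} applies to each $u_m$ in turn. After $u_r$ is inserted, the quotients by the computed and by the true vectors are equal again. This completes the induction.
\end{proof}

\section{Conclusion}

The fixed-parameter bound of \cite{DJK} follows from Fitting's lemma, Wedderburn's lemma and a search through the vectors of a single degree. The cubic bound for intervals follows by keeping the presentation in the form of a graph.

Our claims concern proofs and worst-case bounds only. We have not implemented either algorithm. Algorithm~\ref{alg:main} solves linear systems with up to $n^2$ unknowns, and we do not expect it to compete with the software of \cite{DJK,DL} on large sparse inputs.

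\end{document}
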